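\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks]{hyperref}
\usepackage[paper=a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DC}{\mathcal{C}_n}
\newcommand{\Comp}{\mathcal{D}}
\newcommand{\Rad}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathrm{W}_1}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Gradient complexity, noisy copies and a short proof of Eldan's decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

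\begin{abstract}
Eldan proved that if the gradients of the log-density of a measure on $\{-1,1\}^n$ form a set of small Gaussian width, then the measure is a mixture of small tilts of itself, most of which are close to product measures. We give a short, self-contained proof in which the mixture is obtained by conditioning a sample on a single noisy copy of itself. Stochastic calculus is replaced by one identity for a conditional expectation. The conclusion also becomes stronger: \textbf{i.} the mixing measure is explicit, \textbf{ii.} tilts of size $\eps$ cost entropy $\eps^2 n$ rather than $2\eps n$, and \textbf{iii.} the components are close to product measures in relative entropy as well as in Wasserstein distance.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\nu$ be a probability measure on the cube $\DC=\{-1,1\}^n$. When can $\nu$ be split, at a small cost in entropy, into pieces whose coordinates are nearly independent? Following the work of Chatterjee and Dembo \cite{CD16} on nonlinear large deviations, Eldan \cite{Eld18} showed that this is possible whenever the set of gradients of the log-density of $\nu$ has Gaussian width $o(n)$. Moreover, each piece can be obtained from $\nu$ by adding a weak external field. His proof constructs a diffusion in $[-1,1]^n$ which terminates at a sample from $\nu$, follows several associated martingales, and stops when a certain covariance matrix becomes small. The decomposition was studied further in \cite{EG18}.

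Shorter arguments have since been found for several neighboring statements. Austin \cite{Aus19} gave an information-theoretic proof of a structure theorem on general product spaces. Its pieces are restrictions of $\nu$ to the cells of a partition rather than tilts, and its hypothesis concerns covering numbers. As he explains, passing from Gaussian width to covering numbers does not recover Eldan's estimates in their whole range. Transportation arguments give the reverse log-Sobolev inequality in Gaussian space (Eldan and Ledoux \cite{EL19}), and both its discrete analogue and a dimension-free mean-field bound for the partition function (Augeri \cite{Aug21}). El Alaoui and Montanari \cite{EM22} used a Gaussian channel to give an elementary proof of a different decomposition theorem of Eldan \cite{Eld20}, which controls covariance matrices and does not involve gradient complexity.

The purpose of this note is to give an elementary proof of the decomposition into tilts itself. The proof occupies Section \ref{sec:proof}, and every random variable in its main estimate takes finitely many values.

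\subsection{The structure theorems}

We use the notation of \cite{Eld18}. Let $\mu$ be the uniform measure on $\DC$. For $u:\DC\to\RR$, let $\partial_i u(y)$ be half the difference between the values of $u$ at $y_i=1$ and at $y_i=-1$, the other coordinates being fixed, and put $\nabla u=(\partial_1u,\dots,\partial_nu)$.

Throughout, $\nu$ is a probability measure on $\DC$ and $f=\log\frac{d\nu}{d\mu}$. We take $\nu$ to have full support, which is needed for $\nabla f$ to be finite. Set $K=\{\nabla f(y):y\in\DC\}\cup\{0\}$. The \emph{gradient complexity} of $\nu$ is
$$
\Comp(\nu)=\EE\max_{v\in K}\langle v,\Gamma\rangle,\qquad \Gamma\sim N(0,\mathrm{Id}).
$$
For $\theta\in\RR^n$, the \emph{tilt} $\tau_\theta\nu$ is the probability measure proportional to $e^{\langle\theta,y\rangle}\nu(y)$. We write $\xi(\rho)$ for the product measure with the same marginals as $\rho$, and $\W$ for the Wasserstein distance, that is, the least expected Hamming distance over all couplings. Relative entropy is denoted by $\KL$ and Shannon entropy by $H$, both with natural logarithms.

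We prove the decomposition theorem in the following form.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a probability measure $m$ on $\{-\eps,\eps\}^n$ such that
\begin{gather}
\nu=\int\tau_\theta\nu\,dm(\theta),\label{eq:mix}\\
\int\W\bigl(\tau_\theta\nu,\xi(\tau_\theta\nu)\bigr)^2\,dm(\theta)\le\frac{n\Comp(\nu)}{\eps},\label{eq:W}\\
0\le\int\KL(\tau_\theta\nu\Vert\mu)\,dm(\theta)-\KL(\nu\Vert\mu)\le\eps^2n.\label{eq:ent}
\end{gather}
In particular, for every $\alpha>1$ there is a set $\Theta$ with $m(\Theta)\ge1-\frac1\alpha$ such that
\begin{equation}\label{eq:markov}
\W\bigl(\tau_\theta\nu,\xi(\tau_\theta\nu)\bigr)\le\sqrt{\frac{\alpha n\Comp(\nu)}{\eps}},\qquad\forall\theta\in\Theta.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
The main theorem of \cite{Eld18} (Theorem 3 there) asserts \eqref{eq:mix} for a measure $m$ supported on $\{\|\theta\|_2\le\eps\sqrt n\}\cap[-1,1]^n$. It gives \eqref{eq:markov} with an extra factor of $16$, on a set with $m(\Theta)>1-\frac1n-\frac1\alpha$, and it bounds the absolute value of the difference in \eqref{eq:ent} by $2\eps n$. Each of these assertions follows from Theorem \ref{thm:main}. The hypothesis in \cite{Eld18} is $\eps<\frac18\bigl(\log\frac{4n}{\Comp(\nu)}\bigr)^{-1/2}$, and the proof there also assumes $\eps<\frac1{16}$. We only need $\eps\le1$. The appendix treats the degenerate case in which the printed hypothesis allows $\eps>1$.
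\end{remark}

Selecting one component gives the other structure theorem for the cube, \cite[Theorem 1]{Eld18}, with no exceptional coordinates.

\begin{corollary}\label{cor:single}
For every $\eps\in(0,1]$ there is a probability measure $\tilde\nu$, with $d\tilde\nu=e^{\tilde f}d\mu$, such that $\max_y|f(y)-\tilde f(y)|\le\eps n$ and $\W(\tilde\nu,\xi(\tilde\nu))\le\sqrt{2n\Comp(\nu)/\eps}$.
\end{corollary}

A few more lines give closeness to product measures in a stronger sense.

\begin{theorem}\label{thm:KL}
The measure $m$ constructed for Theorem \ref{thm:main} also satisfies
$$
\KL\Bigl(\nu\,\Big\Vert\int\xi(\tau_\theta\nu)\,dm(\theta)\Bigr)\le\int\KL\bigl(\tau_\theta\nu\,\Vert\,\xi(\tau_\theta\nu)\bigr)\,dm(\theta)\le\frac{4\Comp(\nu)}{\eps}.
$$
\end{theorem}

\subsection{Approach}

Sample $X\sim\nu$, and form $Z$ by replacing most coordinates of $X$ with independent random signs. Given $Z$, the law of $X$ is a small tilt of $\nu$. We measure its distance from a product measure by the covariance between the spins $X_i$ and the local fields $\partial_if(X)$. The advantage of this quantity is that a tilt shifts each local field by a constant, which a covariance does not see. To bound it, we correlate the random signs with $\EE[\nabla f(X)\,|\,Z]$. This vector lies in the convex hull of $K$, so the correlation is at most the width of $K$. On the other hand, the correlation is \emph{exactly} a multiple of the average covariance that we want to bound.

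Several ingredients come from earlier work. Decomposing a measure by conditioning on a noisy observation is the idea behind the pinning lemma of Montanari \cite{Mon08} and Raghavendra and Tan \cite{RT12}, and behind \cite{EM22}. Pairing an averaged gradient with the noise is how the width enters Eldan's proof, where the noise is a Brownian motion. Related comparisons between widths and Bayesian estimation errors appear in the work of Liu and Zadik \cite{LZ26}. The coupling in Section \ref{sec:first} is the one in \cite[Section 3.3]{Eld18}, and goes back to Marton \cite{Mar86}. The covariance between spins and local fields occurs as an error term in Austin's main identity \cite{Aus19}, and Rademacher width was used in this context by Augeri \cite{Aug21}. To our knowledge, the new point is the computation in Section \ref{sec:second}, which takes the place of the stochastic analysis in \cite[Section 3.4]{Eld18}.

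\section{Proof of the decomposition}\label{sec:proof}

\subsection{Preliminary definitions}

Fix $\eps>0$ and put $\delta=\tanh\eps$. Let $X\sim\nu$ and $R\sim\mu$ be independent. Independently for each $i$, and independently of $(X,R)$, set
$$
Z_i=\begin{cases}X_i&\text{with probability }\delta,\\ R_i&\text{with probability }1-\delta.\end{cases}
$$
Since $e^{\eps s}=(1+\delta s)\cosh\eps$ for $s=\pm1$, we have
\begin{equation}\label{eq:channel}
\PP(Z=z\,|\,X=x)=\prod_{i=1}^n\frac{1+\delta x_iz_i}{2}=\frac{e^{\eps\langle x,z\rangle}}{(2\cosh\eps)^n}.
\end{equation}
By Bayes' rule, \emph{the conditional law of $X$ given $Z$ is $\tau_{\eps Z}\nu$}. We define $m$ to be the law of $\eps Z$.

It is convenient to work with the Rademacher width of $K$, which satisfies
\begin{equation}\label{eq:rad}
\Rad(\nu):=\EE\max_{v\in K}\langle v,R\rangle\le\sqrt{\pi/2}\;\Comp(\nu).
\end{equation}
This standard bound is Jensen's inequality: if $R$ is realized as the vector of signs of $\Gamma$, then $R=\sqrt{\pi/2}\;\EE[\Gamma\,|\,R]$.

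Finally, for a probability measure $\rho$ on $\DC$ with $d\rho=e^ud\mu$, define
$$
\J(\rho)=\sum_{i=1}^n\Cov\bigl(Y_i,\partial_iu(Y)\bigr),\qquad Y\sim\rho.
$$

\subsection{Reduction to two estimates}

The first estimate says that $\J$ controls the distance to a product measure. The second says that $\J$ is small on average once $Z$ has been observed.

\begin{proposition}\label{prop:first}
Every probability measure $\rho$ of full support on $\DC$ satisfies
$$
\W(\rho,\xi(\rho))^2\le\frac n4\,\J(\rho).
$$
\end{proposition}

\begin{proposition}\label{prop:second}
One has $\EE\,\J(\tau_{\eps Z}\nu)\le\bigl(1+\frac1\delta\bigr)\Rad(\nu)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eq:mix} is the law of total probability. For $\eps\le1$ we have
\begin{equation}\label{eq:const}
1+\frac1\delta=2+\frac{2}{e^{2\eps}-1}\le2+\frac1\eps\le\frac3\eps.
\end{equation}
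The two propositions and \eqref{eq:rad} therefore bound the left side of \eqref{eq:W} by $\frac34\sqrt{\pi/2}\;n\Comp(\nu)/\eps$. Since $\frac34\sqrt{\pi/2}<1$, this proves \eqref{eq:W}, and \eqref{eq:markov} follows by Markov's inequality.

The difference in \eqref{eq:ent} equals the mutual information $H(X)-H(X|Z)=H(Z)-H(Z|X)$, which is nonnegative. We have $H(Z)\le n\log2$, while \eqref{eq:channel} and $\EE X_iZ_i=\delta$ give
$$
H(Z|X)=n\log(2\cosh\eps)-\eps\delta n\ge n\log2-\eps^2n.
$$
This proves \eqref{eq:ent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Apply Theorem \ref{thm:main} with $\eps/2$. Choose $\theta\in\{-\eps/2,\eps/2\}^n$ at which the integrand in \eqref{eq:W} is at most its mean, and let $\tilde\nu=\tau_\theta\nu$. Then $\tilde f(y)-f(y)=\langle\theta,y\rangle-\log\int e^{\langle\theta,z\rangle}d\nu(z)$, and each of the two terms has absolute value at most $\eps n/2$.
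\end{proof}

\subsection{The first step: from covariance to transportation}\label{sec:first}

\begin{proof}[Proof of Proposition \ref{prop:first}]
Let $d\rho=e^ud\mu$ and $Y\sim\rho$. Write $A_i=\partial_iu(Y)$, which is a function of $Y_{-i}=(Y_j)_{j\ne i}$. By the definition of $\partial_i$,
\begin{equation}\label{eq:cond}
\PP(Y_i=s\,|\,Y_{-i})=\frac{e^{sA_i}}{2\cosh A_i},\qquad s=\pm1,
\end{equation}
so $\EE[Y_i\,|\,Y_{-i}]=\tanh A_i$. Put $M_i=\EE[Y_i\,|\,Y_1,\dots,Y_{i-1}]=\EE[\tanh A_i\,|\,Y_1,\dots,Y_{i-1}]$. Then
\begin{equation}\label{eq:var}
\Var(M_i)\le\Var(\tanh A_i)\le\Cov(\tanh A_i,A_i)=\Cov(Y_i,A_i).
\end{equation}
For the second inequality, apply $(\tanh a-\tanh b)^2\le(\tanh a-\tanh b)(a-b)$ to two independent copies of $A_i$.

Now let $U_1,\dots,U_n$ be independent and uniform on $[-1,1]$. Generate $Y\sim\rho$ one coordinate at a time, setting $Y_i=1$ if and only if $U_i\le M_i$. Define $Y'\in\DC$ by setting $Y_i'=1$ if and only if $U_i\le\EE M_i$, so that $Y'\sim\xi(\rho)$. Since $M_i$ is independent of $U_i$,
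$$
\W(\rho,\xi(\rho))\le\sum_{i=1}^n\PP(Y_i\ne Y_i')=\frac12\sum_{i=1}^n\EE|M_i-\EE M_i|\le\frac12\Bigl(n\sum_{i=1}^n\Var(M_i)\Bigr)^{1/2}.
$$
By \eqref{eq:var}, the last sum is at most $\J(\rho)$.
\end{proof}

\subsection{The second step: correlating with the noise}\label{sec:second}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Put $V=\nabla f(X)$ and $\overline V=\EE[V\,|\,Z]$. The log-density of $\tau_{\eps Z}\nu$ has gradient $\nabla f+\eps Z$, and the shift $\eps Z$ does not affect covariances given $Z$. Hence
\begin{equation}\label{eq:J}
\EE\,\J(\tau_{\eps Z}\nu)=\EE\sum_{i=1}^n\Cov(X_i,V_i\,|\,Z)=\EE\langle V-\overline V,X\rangle.
\end{equation}
Next, we claim that
\begin{equation}\label{eq:key}
\EE[R\,|\,X,Z]=\frac{Z-\delta X}{1+\delta}.
\end{equation}
Given $X$, the pairs $(R_i,Z_i)$ are independent, so we may check this one coordinate at a time. If $Z_i=-X_i$, then necessarily $R_i=Z_i$, in agreement with \eqref{eq:key}. The event $Z_i=X_i$ occurs together with $R_i=X_i$ with probability $\frac12$, and together with $R_i=-X_i$ with probability $\frac\delta2$. On this event the conditional mean of $R_i$ is thus $\frac{1-\delta}{1+\delta}X_i$, again in agreement with \eqref{eq:key}.

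We conclude that
\begin{align*}
\Rad(\nu)&\ge\EE\langle\overline V,R\rangle&&\text{since $\overline V$ lies in the convex hull of $K$,}\\
&=\EE\langle\overline V-V,R\rangle&&\text{since $R$ is centered and independent of $V$,}\\
&=\tfrac1{1+\delta}\,\EE\langle\overline V-V,Z-\delta X\rangle&&\text{by \eqref{eq:key}, as $\overline V-V$ is a function of $(X,Z)$,}\\
&=\tfrac\delta{1+\delta}\,\EE\langle V-\overline V,X\rangle&&\text{since $\EE[\overline V-V\,|\,Z]=0$.}
\end{align*}
Together with \eqref{eq:J}, this proves the proposition and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Closeness in relative entropy}

For Theorem \ref{thm:KL} we replace the first step by the following form of the modified log-Sobolev inequality for product measures. Its proof is the usual tensorization argument, which is also used in \cite{Aus19}.

\begin{proposition}\label{prop:KL}
Every probability measure $\rho$ of full support on $\DC$ satisfies $\KL(\rho\Vert\xi(\rho))\le\J(\rho)$.
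\end{proposition}

\begin{proof}
Keep the notation of Section \ref{sec:first}. By the chain rule, and since conditioning reduces entropy,
$$
\KL(\rho\Vert\xi(\rho))=\sum_{i=1}^nH(Y_i)-H(Y)\le\sum_{i=1}^n\bigl(H(Y_i)-H(Y_i|Y_{-i})\bigr).
$$
Equation \eqref{eq:cond} gives $H(Y_i|Y_{-i})=\EE\log(2\cosh A_i)-\EE[A_iY_i]$. For every $a\in\RR$, the relative entropy of the law of $Y_i$ with respect to $s\mapsto e^{sa}/(2\cosh a)$ is nonnegative, which means that $H(Y_i)\le\log(2\cosh a)-a\,\EE Y_i$. Averaging $a$ over the law of $A_i$ and subtracting, we get $H(Y_i)-H(Y_i|Y_{-i})\le\Cov(Y_i,A_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KL}]
The first inequality follows from \eqref{eq:mix} and the joint convexity of $\KL$. The second follows from Propositions \ref{prop:second} and \ref{prop:KL}, together with \eqref{eq:rad}, \eqref{eq:const} and $3\sqrt{\pi/2}<4$.
\end{proof}

\section{Appendix - the range of $\eps$}

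Read literally, the hypothesis $\eps<\frac18\bigl(\log\frac{4n}{\Comp(\nu)}\bigr)^{-1/2}$ of \cite[Theorem 3]{Eld18} allows $\eps>1$, but only when $4e^{-1/64}n<\Comp(\nu)\le4n$. This is outside the low-complexity regime, and outside the range $\eps<\frac1{16}$ of the original proof. For $1<\eps\le256$, all the conclusions listed in Remark \ref{rem:compare} still follow from Theorem \ref{thm:main} applied with parameter $1$, because $16/\sqrt\eps\ge1$.

Some absolute upper bound on $\eps$ has to be understood in that statement, since it is false otherwise. Take $n=2$, $\alpha=4$ and $\nu_\beta(y)\propto e^{\beta y_1y_2}$, so that $\Comp(\nu_\beta)=2\beta\sqrt{2/\pi}$. As $\beta$ increases to $2\sqrt{2\pi}$, the complexity increases to $4n$. The printed hypothesis then allows $\eps\to\infty$, and the bound $16\sqrt{\alpha n\Comp(\nu_\beta)/\eps}$ tends to zero, while $\Theta$ must still have measure more than $\frac14$. However, the measures $\tau_\theta\nu_\beta$ with $\theta\in[-1,1]^2$ and $\beta\in[1,2\sqrt{2\pi}]$ form a compact set containing no product measure. Their distance from the closed set of product measures is therefore bounded below.

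\end{document}
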